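\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Generic entanglement generation with an optimal number of
which-way detections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Independent bosons or fermions can be entangled in spin by beam
splitters and absorptionless on/off which-way detectors, with a
failure probability that falls exponentially in the number of
detections. A feedback scheme is given in which it falls \emph{doubly}
exponentially, while every successful run delivers an exact Bell pair.
The scheme uses one detector and one auxiliary particle. The auxiliary
particle can be dropped if the detector may straddle two paths. A
matching lower bound is proved for any number of particles, so that a
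failure probability $\eps$ costs $\log_2\log_2(1/\eps)+O(1)$
detections for either statistics. With straddling detectors the same
cost buys a controlled-NOT gate, from which any state of many spins can
be built.
\end{abstract}

\maketitle

Measurements can entangle particles that never interact with each
other. Bose and Home \cite{bose} showed that a beam splitter followed
by two absorptionless which-way detectors leaves two independent
particles of opposite spin in a Bell state half of the time, whatever
their statistics. Feeding back the unsuccessful pairs lowers the
failure probability to $2^{-N}$ in $N$ rounds. Their detectors are of
the \emph{on/off} type, with a single excited state that stands for one
or more particles. Much has since been learned about such schemes
\cite{review}. A detector that measures the \emph{parity} of the
particle number can remove failure altogether
\cite{beenakker,piccolini}. An on/off detector cannot: DiVincenzo and
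Terhal \cite{divincenzo} showed that some sequence of its outcomes
always leaves fermions in a Slater determinant. On/off measurements can
also entangle through the Zeno effect, with a failure probability of
order $1/n$ for $n$ measurements \cite{wang} (see also
Ref.~\cite{franson}). To our knowledge, the exponential decay of
Ref.~\cite{bose} has remained the fastest known for these detectors,
and the size of the unavoidable failure has not been determined. Here
we show that the true decay is doubly exponential. If $n_{\min}(\eps)$
is the least number of on/off detections that turns independent
particles into an exact Bell pair with failure probability at most
$\eps\le1/2$, then
\begin{equation}
\log_2\log_2\frac1\eps-3<n_{\min}(\eps)<\log_2\log_2\frac1\eps+9
\label{main}
\end{equation}
for both bosons and fermions. The upper bound needs three particles and
one detector on a single path. The lower bound allows any number of
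particles, detectors covering any number of paths, and even approximate
Bell pairs. We also find the exact optimum, $2^{1-n}$, in the narrower
class to which the feedback scheme of Ref.~\cite{bose} belongs, and we
extend the doubly exponential law to quantum gates.

The rules are as follows. A \emph{mode} is a path together with a spin
value. By \emph{optics} we mean any single-particle unitary on finitely
many modes, empty ones included. It can be composed of beam splitters,
phase shifts and spin rotations in single arms \cite{reck}, because a
Mach-Zehnder interferometer with a spin-dependent phase separates the
two spins. The optics may depend on earlier outcomes. A \emph{detection}
on a path has the two Kraus operators
\begin{equation}
Q\quad\text{(no click)},\qquad 1-Q\quad\text{(click)},
\label{det}
\end{equation}
where $Q$ projects on that path being empty. This is the detector in
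Eq.~(2) of Ref.~\cite{bose}. Any two modes can be tested jointly by
routing them into the two spin states of the monitored path. If $Q$
refers to several paths being empty, we say that the detector
\emph{straddles} them. The cost $n$ is the number of detections in the
longest run. A run succeeds if its outcomes certify a Bell state of two
spins in the output paths $C$ and $D$.

We begin with a preliminary scheme, which contains the basic round but
is still only exponentially efficient. Write
$\ket{XY}=a^\dagger_{X\up}a^\dagger_{Y\dn}\ket{\rm vac}$. As long as
particles keep to disjoint sets of modes, these sets label them and the
statistics does not enter the calculation. For different paths $X$ and
$Y$, the state $\ket{XY}+\ket{YX}$ is a Bell pair, a triplet for bosons
and a singlet for fermions. Two independent particles of opposite spin
are first merged into one path $X$. For $0\le a<b\le1$ define the
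unnormalized states
\begin{equation}
\Phi(a,b)=(b-a)\ket{XX}+\sqrt{a(b-a)}\,\big(\ket{XY}+\ket{YX}\big),
\label{phi}
\end{equation}
whose squared norm is $b^2-a^2$. The input is $\Phi(0,1)$. Given
$\Phi(a,b)$, choose a cut $c$ between $a$ and $b$ and split the path
$X$ according to
\[
\sqrt{b-a}\,\ket X\to\sqrt{c-a}\,\ket X+\sqrt{b-c}\,\ket Z .
\]
In terms of $\ket{v_a}=\sqrt a\,\ket Y$,
$\ket{v_c}=\ket{v_a}+\sqrt{c-a}\,\ket X$ and
$\ket{v_b}=\ket{v_c}+\sqrt{b-c}\,\ket Z$, the state is now
$\ket{v_bv_b}-\ket{v_av_a}$. Place the detector in $Z$. If it does not
click, $v_b$ is replaced by $v_c$ and we have $\Phi(a,c)$. If it
clicks, we have $\ket{v_bv_b}-\ket{v_cv_c}$. In that case a second beam
splitter takes $\ket{v_c}$ to $\sqrt c\,\ket Y$, and $Z$ is fed back as
the new $X$. One round therefore performs
\begin{equation}
\Phi(a,b)\to
\begin{cases}\Phi(a,c)&\text{no click},\\ \Phi(c,b)&\text{click}.\end{cases}
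\label{round}
\end{equation}
This is a step of a binary search. Divide $[0,1]$ in any way into $2^m$
intervals. Then $m$ rounds select one interval $[a,b]$, with
probability $b^2-a^2$, and leave the pair in $\Phi(a,b)$.

Take $m=n-1$ and intervals of equal length, and spend the last
detection on $Y$. By Eq.~(\ref{phi}) a click gives a Bell pair, and the
no-click branch has probability $(b-a)^2$. Summing over the intervals,
\begin{equation}
\eps=2^{1-n}.
\label{prelim}
\end{equation}
The feedback scheme of Ref.~\cite{bose} uses two detections per round
and reaches $2^{-n/2}$.

The full scheme differs in two ways. The first is to put the cuts in
\emph{geometric} progression, at $\rho,\rho^2,\dots,\rho^{2^m-1}$ for a
fixed $\rho<1$. (Searching on a logarithmic scale is a familiar source
of $\log\log$ costs in multiple-access protocols \cite{willard}.) We
give up only on the lowest interval, which occurs with probability
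\begin{equation}
\eps=\rho^{\,2(2^m-1)}.
\label{eps}
\end{equation}
Every other interval has $a/b=\rho$, and so leaves the \emph{same}
state $\sqrt{1-\rho}\,\ket{XX}+\sqrt\rho\,(\ket{XY}+\ket{YX})$. Its
coefficient matrix is real and symmetric. Its eigenvalues $\sigma_1$
and $-\sigma_2$ obey $\sigma_1-\sigma_2=\sqrt{1-\rho}$ and
$\sigma_1\sigma_2=\rho$. A beam splitter thus brings the state, up to
normalization, to
\begin{equation}
R\,\ket{UU}-\ket{VV},\qquad \rho^{-1}=R+R^{-1}-1,
\label{schmidt}
\end{equation}
with $R=\sigma_1/\sigma_2>1$. This is not yet maximally entangled. The
usual filtering \cite{bennett} would fail with a constant probability
and spoil Eq.~(\ref{eps}).

The second change is a conversion of (\ref{schmidt}) into a Bell pair
that \emph{never} fails. We filter the state, but let a third
independent particle share the detector, so that the rejected branch is
useful too. As in random distillation \cite{fortescue}, we do not
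decide in advance which two particles will form the pair. Choose
$R=\sqrt5/2$, that is
\[
\rho=\frac{2\sqrt5}{9-2\sqrt5}=0.98769\ldots
\]
Each particle keeps to its own modes, which we simply number. After a
phase shift, particles 1 and 2 are in $\sqrt5\,\ket{00}+2\ket{11}$.
Split a mode of particle 2 as $\sqrt5\,\ket0\to2\ket0+\ket2$, and
prepare particle 3 in $\ket h=(\ket0+\sqrt3\,\ket1)/2$. Send mode 2 of
particle 2 and mode 0 of particle 3 through the detector. The two
branches are
\begin{align}
\text{no click:}\quad&\sqrt3\,\big(\ket{00}+\ket{11}\big)\ket1,\nonumber\\
\text{click:}\quad&\big(\ket{00}+\ket{11}\big)\ket0+\ket{02}\ket h .
\label{branches}
\end{align}
The first is a maximally entangled state of particles 1 and 2. For the
second, introduce orthonormal modes $\ket{e_\pm}$ of particle 3 by
\[
\ket0=\frac{\sqrt3\,\ket{e_+}-\ket{e_-}}2,\qquad
\ket h=\frac{\sqrt3\,\ket{e_+}+\ket{e_-}}2,
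\]
and the modes $\ket\pm=(\ket2\pm\ket0)/\sqrt2$ of particle 2. The click
branch reads
\[
\ket{1,1,0}+\sqrt{3/2}\,\ket{0,+,e_+}+\sqrt{1/2}\,\ket{0,-,e_-}.
\]
The splitting $\sqrt3\,\ket+\to\sqrt2\,\ket3+\ket4$ of particle 2 turns
it into
\begin{equation}
\ket{1,1,0}+\ket{0,3,e_+}
+\tfrac1{\sqrt2}\ket0\big(\ket{4,e_+}+\ket{-,e_-}\big).
\label{second}
\end{equation}
Now send the modes $4$ and $-$ of particle 2 through the detector. A
click selects the last term, in which particles 2 and 3 are maximally
entangled. Otherwise the first two terms remain. Since
$\langle e_+|0\rangle$ is real, the modes
$\ket{f_\pm}\propto\ket0\pm\ket{e_+}$ of particle 3 are orthogonal. A
third detection, on $f_-$, then leaves particles 1 and 2 in
$\ket{1,1}-\ket{0,3}$ or $\ket{1,1}+\ket{0,3}$.

In every case two known particles are maximally entangled, each over
two known modes. Routing these modes into the spin states of $C$ and
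$D$ gives the Bell pair. The whole scheme takes $n=m+3$ detections.
Because $-2\log_2\rho=0.035733\ldots>1/28$, Eq.~(\ref{eps}) gives
\begin{equation}
\eps\le2^{-(2^{n-3}-1)/28}.
\label{upper}
\end{equation}
For a prescribed $\eps\le1/2$ it suffices to take
$m=\lceil\log_2[29\log_2(1/\eps)]\rceil$, which proves the upper bound
in Eq.~(\ref{main}). Thirteen detections bring the failure probability
below $10^{-11}$. The feedback scheme of Ref.~\cite{bose} needs 37
rounds for this.

The resources can be reduced if the detector is allowed, just once, to
straddle two paths. The third particle is then unnecessary and the
constants improve. Choose $R=5/3$, so that $\rho=15/19$ and the search
ends in $5\ket{UU}-3\ket{VV}$. Split the two paths as
\[
\sqrt5\,\ket U\to\sqrt3\,\ket Z+\sqrt2\,\ket U,\quad
\sqrt3\,\ket V\to\ket{Z'}+\sqrt2\,\ket V,
\]
and let the detector straddle $Z$ and $Z'$. No click leaves
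$2(\ket{UU}-\ket{VV})$, which a balanced beam splitter turns into a
Bell pair. A click leaves a state whose coefficient matrix, on the
paths $Z,U,Z',V$, is
\begin{equation}
\begin{pmatrix}3&\sqrt6\\ \sqrt6&0\end{pmatrix}\oplus
\begin{pmatrix}-1&-\sqrt2\\ -\sqrt2&0\end{pmatrix}.
\label{four}
\end{equation}
Its eigenvalues are $(3\pm\sqrt{33})/2$, $-2$ and $1$. Diagonalize it
with two beam splitters, and put a phase $i$ in the path with
eigenvalue $1$. That eigenvalue becomes $-1$, and the trace becomes
zero. Next pass the four paths through a Hadamard multiport, all of
whose entries are $\pm1/2$. The matrix stays symmetric, and each
diagonal entry becomes a quarter of the trace, which is zero. (Zero
diagonals play a similar role in Ref.~\cite{walgate}.) The two
particles are now certain to be in different paths. Test path 1. A
click leaves $\ket{1\ell}+\ket{\ell1}$, where $\ell$ is a superposition
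of the other paths, and beam splitters collect $\ell$ into one path. If
there is no click, do the same with path 2. If that gives no click
either, the state is $\ket{34}+\ket{43}$. Hence
\begin{equation}
\eps=(15/19)^{2(2^{n-3}-1)},
\label{straddle}
\end{equation}
which is about $10^{-13}$ for nine detections. After the initial
merging, no element of this version depends on spin. The merging can
itself be replaced, at the price of two detections, by one round of the
scheme of Ref.~\cite{bose}, which either succeeds or leaves $\ket{XX}$.

We next show that no scheme can do essentially better. The argument
makes quantitative the observation of Ref.~\cite{divincenzo}, and
extends it to bosons. Let $\mathcal F$ be the set of vectors
$b_1^\dagger\cdots b_K^\dagger\ket{\rm vac}$, where $K$ is arbitrary
and the $b_j^\dagger$ are arbitrary linear combinations of creation
operators. Independent particles, auxiliary ones included, start in
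$\mathcal F$ or in a mixture of such states. Optics preserves
$\mathcal F$. So does $Q$, for any set of monitored modes, since it
merely deletes those modes from each $b_j^\dagger$. Let $\Pi$ project
the four modes of $C$ and $D$ on the desired Bell state and act as the
identity on all other modes. If $K_r$ is the Kraus operator of a scheme
for the record of outcomes $r$, put
\[
f(\psi)^2=\sum_r\|(1-\Pi)K_r\psi\|^2 .
\]
This is the probability that the output fails a test for the Bell
state. It cannot exceed $\eps$ on the input of a heralded scheme. As a
function on \emph{all} vectors, $f$ is a seminorm and
$f(\psi)\le\|\psi\|$.

Suppose that every scheme with at most $n$ detections has
$f(\phi)^2\ge\eta_n\|\phi\|^2$ on $\mathcal F$. Consider a scheme with
$n+1$ detections. Let the unit vector $\phi\in\mathcal F$ be the state
just before the first one, and let $q=\|Q\phi\|$. Let $f_0$ and $f_1$
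be the seminorms of the two continuations. Since $Q\phi$ and $\phi$ are
both in $\mathcal F$,
\[
f_0(Q\phi)\ge\sqrt{\eta_n}\,q,\qquad
f_1(\phi-Q\phi)\ge\sqrt{\eta_n}-q .
\]
In words, either the useless no-click branch is likely, or the click
hardly changes the state. The error of the whole scheme is at least
$\eta_nq^2+[\max(0,\sqrt{\eta_n}-q)]^2$, which is smallest at
$q=\sqrt{\eta_n}/(1+\eta_n)$. We may therefore take
\begin{equation}
\eta_{n+1}=\frac{\eta_n^2}{1+\eta_n}.
\label{rec}
\end{equation}
It follows that $1+1/\eta_{n+1}\le(1+1/\eta_n)^2$, and so
$\eta_n>(1+1/\eta_0)^{-2^n}$. It remains to find an $\eta_0>0$ that
does not depend on the number of particles.

For fermions $\eta_0=1/2$ will do. Measuring the occupations of the
modes outside $C$ and $D$ commutes with $\Pi$, and each outcome leaves
a Slater determinant on the four output modes \cite{divincenzo}. Only
determinants of two orthonormal orbitals can overlap with the Bell
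state. The overlap is $(p+p')/\sqrt2$, where $p$ and $p'$ are minors of
the orbitals on two complementary pairs of modes. Each minor is bounded
by the product of the norms of the two restricted orbitals, so the
Cauchy-Schwarz inequality gives $|p|+|p'|\le1$.

For bosons we use the Bargmann representation \cite{bargmann}. A state
is a polynomial, its squared norm is a Gaussian integral, and
$|F(z)|\le\|F\|e^{|z|^2/2}$ for every $F$. A member of $\mathcal F$ is
a product of linear forms. Fix the variables of all modes outside $C$
and $D$. What remains is a product $G(z)$ of \emph{affine} functions of
$z\in\mathbb C^4$. It is enough to bound $\|(1-\Pi)G\|^2/\|G\|^2$ for
such $G$, since we can then integrate over the fixed variables. If
$\Pi G=0$ the ratio is one. Otherwise rescale $G$ so that $G=B+T$,
where $B$ is the normalized Bell state and $T\perp B$. In suitable
unitary coordinates $B=(z_1^2+\dots+z_4^2)/\sqrt8$. We claim that
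\begin{equation}
\delta\equiv\|T\|\ge1/(\sqrt2\,e).
\label{boson}
\end{equation}
Assume the contrary. On the circle $z=(\zeta,0,0,0)$, $|\zeta|=\sqrt2$,
we have $|T|\le e\delta<1/\sqrt2=|B|$. By Rouch\'e's theorem $G$ has a
zero with $|\zeta|<\sqrt2$. One of its affine factors vanishes there,
so $G$ vanishes on a whole hyperplane through that point. In new
unitary coordinates this hyperplane is $z_4=t$ with $|t|<\sqrt2$, and
on it $T=-B$. Expanding $T=\sum_kT_k(z_1,z_2,z_3)z_4^k/\sqrt{k!}$, we
find for the three-variable norm of the restriction
\[
\big\|T|_{z_4=t}\big\|\le\sum_k\frac{\|T_k\|\,|t|^k}{\sqrt{k!}}
\le\delta e^{|t|^2/2}<\frac1{\sqrt2}.
\]
In the same coordinates $B=z^{\sf T}Wz/\sqrt8$ with $W$ symmetric and
unitary. The quadratic part of $B|_{z_4=t}$ is orthogonal to the parts
of lower degree, and its squared norm is
$\frac14\sum_{i,j\le3}|W_{ij}|^2$. This is at least $1/2$, because
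deleting a row and a column of $W$ removes at most $2$ from
$\sum_{i,j}|W_{ij}|^2=4$. The contradiction proves Eq.~(\ref{boson}).
The ratio $\delta^2/(1+\delta^2)$ is thus at least $1/(1+2e^2)$, and we
can take $\eta_0=1/16$.

Altogether, every scheme with $n$ on/off detections has
\begin{equation}
\eps>3^{-2^n}\ \text{(fermions)},\qquad
\eps>17^{-2^n}\ \text{(bosons)}.
\label{lower}
\end{equation}
Averaging extends this to mixed inputs and randomized schemes. An
absorbing on/off detector is covered too, as a detection after which
the path is never used again. Since $\log_2\log_217<3$, the proof of
Eq.~(\ref{main}) is complete.

One may ask whether the third particle or the straddling detector was
really needed. Consider two particles of opposite spin, single-path
detectors, and optics that conserves spin. This class contains the
feedback scheme of Ref.~\cite{bose} and our preliminary scheme. We show
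that Eq.~(\ref{prelim}) is its \emph{exact} optimum. Write the
unnormalized state as $\sum_{ij}M_{ij}\ket{ij}$. Optics multiplies $M$
by unitaries on the left and right. A detection on a path splits
$M=L+N$, where the click part $L$ is the row and column of that path
and $N$ is the rest. The rank starts at one and never exceeds two. Let
$s=\sigma_1-\sigma_2-\sigma_3$ be formed from the three largest
singular values. Initially $s=1$, while success requires $s=0$. The key
fact is
\begin{equation}
s(M)\le s(L)+s(N).
\label{sub}
\end{equation}
To see this, use unitaries on the unmonitored rows and columns to
reduce $M$ to the $3\times3$ form below, and compare it with $M'$:
\[
M=\begin{pmatrix}\mu&\beta_1u^\dagger\\ \beta_2w&N\end{pmatrix},\qquad
M'=\begin{pmatrix}0&\beta u^\dagger\\ \beta w&\sigma_2(N)P\end{pmatrix}.
\]
Here $u,w\in\mathbb C^2$ are unit vectors, $\beta_{1,2}\ge0$,
$\beta=(\beta_1+\beta_2)/2$, and $P$ is the unitary polar factor of
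$N$. The lower right block of $M-M'$ has trace norm $s(N)$. The rest of
$M-M'$ has trace norm $[|\mu|^2+(\beta_1-\beta_2)^2]^{1/2}$, which
equals $s(L)$. Mirsky's inequality \cite{mirsky},
$\sum_k|\sigma_k(M)-\sigma_k(M')|\le\|M-M'\|_1$, then gives
Eq.~(\ref{sub}) provided that $s(M')=0$. Multiplying the last two
columns of $M'$ by $P^\dagger$, we may assume $P=1$. Rephasing the
first column, we may assume that $u^\dagger w$ is real. There is then a
reflection $H$ of $\mathbb C^2$ with $Hu=w$. Multiplying the last two
columns by $H$ makes $M'$ Hermitian and traceless. Such a $3\times3$
matrix has $\sigma_1=\sigma_2+\sigma_3$, as required.

Before the last detection there are at most $2^{n-1}$ branches, and by
Eq.~(\ref{sub}) their values of $s$ add up to at least one. A branch
with $s>0$ contributes at least $s^2$ to $\eps$. Indeed, if both final
outcomes fail, it contributes its whole weight, which is at least
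$s^2$. If one outcome succeeds, Eq.~(\ref{sub}) shows that the other
fails and has weight at least $s^2$. The Cauchy-Schwarz inequality now
gives $\eps\ge2^{1-n}$.

The doubly exponential law extends from Bell pairs to gates. Take two
particles in an unknown spin state. Run the two-particle version on
them, giving each particle its own copy of every path and letting the
detector straddle both copies. The spins are untouched, even in a
failed run. A successful run leaves two \emph{path} qubits in
$\ket{00}+\ket{11}$, and these can be spent on the nonlocal
controlled-NOT of Ref.~\cite{eisert}. Spin 1 controls a flip of its own
path, that path is read with one detection, and the path of particle 2
is flipped if the result is 1. A spin flip in one path of particle 2
then acts as the gate. Finally the two paths of particle 2 are mixed
and read with a second detection, whose result fixes a phase flip on
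spin 1. The gate is exact and heralded, takes $m+5$ detections, and
fails with probability $(15/19)^{2(2^m-1)}$. Since it can make a Bell
pair, Eq.~(\ref{lower}) shows that this cost is optimal up to an
additive constant. Any state of many spins with a circuit of $g$
controlled-NOT gates can thus be prepared exactly, with failure
probability at most $\eps$, in $g[\log_2\log_2(g/\eps)+O(1)]$
detections. The Zeno method of Ref.~\cite{wang} needs of order $1/\eps$
measurements for a single entangling step.

In the gate and in the three-particle scheme, each output path is
filled by a known particle. Any further internal state that the
detector does not resolve therefore factors out, and the pair is
maximally entangled even if the particles are fully distinguishable.
This does not contradict the complementarity between entanglement and
distinguishability found in Ref.~\cite{bose}. That relation was derived
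for spin-independent optics, and it is the spin-dependent routing that
evades it here.

We close with the experimental demands. The optics must be adjustable
between rounds. More importantly, a click must not reveal whether one
or two particles were present. This property is part of the detector
model of Ref.~\cite{bose}, but the scheme there does not rely on it and
ours does. For instance, suppose that the detector in our two-particle
version counted the particles. Spin-independent optics keeps $\ket{XX}$
in the form $\ket{vv}$. If each particle enters the detector with
probability $p$, the counts 0 and 2 preserve this unentangled form, and
they have total probability $p^2+(1-p)^2\ge1/2$. The failure
probability would then be at least $2^{-n}$. Measurements of the
required kind have been proposed for a cavity mode \cite{oi} and for a
pair of flux qubits \cite{wang}. Our formulas assume ideal devices. If
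each round has an error of at most $\Delta$ in diamond norm, the output
can be off by an amount of order $n\Delta$, which sets a floor on the
useful $\eps$. Note also that $n$ is a worst-case count. It fixes the
time by which a pair can be promised, whereas the mean number of rounds
is already bounded in Ref.~\cite{bose}. Where a coherent parity
detector is available, it remains the better tool \cite{beenakker}.

In summary, on/off which-way detection entangles particles of either
statistics with a failure probability that is doubly exponentially
small in the number of detections, and the number
$\log_2\log_2(1/\eps)$ is optimal up to an additive constant. We have
not determined whether single-path detectors suffice for gates at this
cost, or whether auxiliary particles let single-path counting detectors
beat an exponential law.

\end{document}
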